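\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem*{teono}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ass}[teo]{Assumption}
\newtheorem{esempio}[teo]{Example}
\newtheorem{rmk}[teo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\HH}{\mathrm H}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\Ig}{\mathrm{Ig}}

\begin{document}
\title{Hida theory without Hecke correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Hida theory for $F$-crystals on an arbitrary smooth proper base, with arbitrary generic Newton polygon. A single perfect complex over the Iwasawa algebra of the Igusa tower computes the part of minimal slope of de Rham cohomology, in all degrees and all regular weights. For generically $\mu$-ordinary crystals the control theorem is integral and also describes coherent cohomology modulo $p$.
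\end{abstract}

\maketitle

\section*{Introduction}

Hida proved in \cite{Hida86} that the ordinary cusp forms of all weights are specialisations of one finite module over the Iwasawa algebra. In \cite{Hida02} he extended this to Shimura varieties of PEL type with an ordinary locus. Brasca and Rosso \cite{BR} treat unitary Shimura varieties that only have a $\mu$-ordinary locus, and they expect their methods to work for any Shimura variety with a flat surjective map to the stack of $G$-zips. This raises the question of how much of the theory needs a Shimura variety at all. We show that the part governed by Frobenius does not. It requires no Hecke correspondences, no Kodaira--Spencer isomorphism, no flatness of a period map and no reduced Hasse invariant. After inverting $p$ it does not even require a $\mu$-ordinary point.

Here is the setting. Let $p$ be any prime, $k=\overline{\F}_p$, $W=W(k)$, $q=p^f$ and $\cO=W(\F_q)$. Let $X$ be smooth and proper of relative dimension $d$ over $W$, with special fibre $X_1$. Let $(H,\varphi)$ be an $F$-crystal of rank $n$ with $\cO$-structure on $X$, and let $U\subset X_1$ be its open Newton stratum. If the generic slopes have multiplicities $n_1,\dots,n_r$, there is an Igusa tower over $U$ with group $J=\prod_j\GL_{n_j}(\cO)$. Put $\Lambda=\cO[[J]]$.

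A weight $\kappa$ defines a crystal $E_\kappa$ on $X$, its smallest generic slope $s(\kappa)$, and a representation $V^0_\kappa$ of $J$. In the $\mu$-ordinary case it also defines an automorphic bundle $\omega^\kappa$. We call $\kappa$ regular if it has a gap at every vertex of the generic Newton polygon. On the modular curve this means weight at least $3$.

\begin{teono}
Under Assumption~\ref{ass}, there is a complex $M$ of finitely generated projective $\Lambda$-modules, placed in degrees $0,\dots,d$, with the following properties. Let $\kappa$ be regular and put $M_\kappa=(V^0_\kappa)^\vee\otimes_\Lambda M$.
\begin{enumerate}
\item The slopes of $\varphi^f$ on $\HH^{d-i}_\dR(X,E_\kappa)[1/p]$ are at least $s(\kappa)$. The part of slope $s(\kappa)$ is dual to $\HH^i(M_\kappa)\otimes_\cO W[1/p]$. Its dimension is at most $c\cdot\operatorname{rk}V^0_\kappa$, with $c$ independent of $\kappa$.
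\item If $H$ is generically $\mu$-ordinary, then for all $i$ and $m$
\begin{align*}
\HH^i(M_\kappa/p^m)\otimes_\cO W&\cong\operatorname{Hom}_W\bigl(\HH^{d-i}_\dR(X,E_\kappa/p^m)^\ord,W/p^m\bigr),\\
\HH^i(M_\kappa/p)\otimes_{\F_q}k&\cong\HH^i(X_1,\Omega^d\otimes\omega^\kappa)^\ord .
\end{align*}
\item If $U$ is affine, $M$ is a single projective module in degree $0$. There are integers $r_\theta\geq0$, indexed by the simple $\Lambda$-modules, such that
\[
\operatorname{rk}M_\kappa=\sum_\theta r_\theta\,[V^0_\kappa/p:\theta].
\]
\end{enumerate}
\end{teono}

When the generic slopes are distinct, $J$ is a torus and every $V^0_\kappa$ is a character. The dimensions are then bounded independently of the weight, and for affine $U$ the module $M$ is free on each component of weight space.

The theories of $p$-adic automorphic forms in \cite{Hida02,BR,EM,BP,GHH} all live on Shimura varieties. Our method has other sources. The comparison of the unit-root part of cohomology with $p$-adic \'etale cohomology goes back to \cite{KatzSGA,Illusie}; see \cite{ELS,EK} for coefficients. Its link with Hida families on the modular curve appears in \cite{MW,Cais}. The $p$-adic variation of tensor constructions of an $F$-crystal is the basis of Wan's work on unit-root $L$-functions \cite{Wan}. What we add is a control theorem for modules on a general base. It rests on one observation: in regular weight, the sheaf of Frobenius-fixed vectors vanishes outside $U$.

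We should be plain about the limits of this result. It widens the scope of Hida theory by a short argument with classical tools, and it settles none of the main open problems of the subject. Frobenius is the only operator on a general base, so when $J$ is not abelian we obtain a parabolic theory, and not the finer one of \cite{BR} that uses all the operators at $p$. We also prove no lower bound for the $r_\theta$.

Section~\ref{sec1} sets up crystals and their slope filtration. Section~\ref{sec2} introduces modular forms and the Igusa tower. Section~\ref{sec3} studies the normalised Frobenius and its fixed vectors, and Section~\ref{sec4} proves the theorem. The appendix contains a vanishing result for affine $U$.

\section{Crystals and the $\mu$-ordinary locus}\label{sec1}

\subsection{Crystals with $\cO$-structure}
Let $\sigma$ be the Frobenius of $W$. Let $X$ be a connected smooth proper formal $W$-scheme, and let $D$ be a relative strict normal crossings divisor, possibly empty. We write $\Omega^d$ for the sheaf of top forms without poles, and we use the same letter for an open subset of $X_1$ and of $X$.

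A \emph{crystal} is a coherent $p$-torsion-free $\cO_X$-module with an integrable quasi-nilpotent connection having logarithmic poles along $D$. Locally we use lifts of Frobenius $F\colon t_i\mapsto t_i^p$, for \'etale coordinates $t_i$ adapted to $D$. The connection identifies the pullbacks by different lifts, and these identifications are the identity modulo $p$. The logarithmic de Rham complex computes crystalline cohomology \cite[\S6]{Kato}; we denote its hypercohomology by $\HH^*_\dR$.

\begin{defi}
An \emph{$F$-crystal with $\cO$-structure} is a family $(H_\tau)_{\tau\in\Z/f}$ of locally free crystals of rank $n$, with horizontal maps $\varphi_\tau\colon F^*H_\tau\to H_{\tau+1}$ that are isomorphisms after inverting $p$.
\end{defi}

Going once around the cycle gives a $\sigma^f$-linear operator $\varphi^f$ on each $H_\tau$. For $x\in X(k)$, let $\nu_1(x)\leq\dots\leq\nu_n(x)$ be its slopes on the fibre at the Teichm\"uller lift of $x$, normalised so that $p^s\sigma^f$ has slope $s$. They do not depend on $\tau$.

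\subsection{The generic Newton polygon}
We say that $H$ has \emph{Hodge type} $(h_\tau)_\tau$, where $h_\tau=(h_{\tau,1}\leq\dots\leq h_{\tau,n})\in\Z^n$, if each $H_\tau$ has a decreasing filtration by subbundles with the following property. Locally, for some lift $F$, there is a basis $e_1,\dots,e_n$ adapted to the filtration, with $e_i$ in degree $h_{\tau,i}$, such that the vectors $p^{-h_{\tau,i}}\varphi_\tau(F^*e_i)$ form a basis of $H_{\tau+1}$. Then
\begin{equation}\label{eq:wedge}
p^{-(h_{\tau,1}+\dots+h_{\tau,i})}\textstyle\bigwedge^i\varphi_\tau
\end{equation}
is integral. Modulo $p$ it has rank one if $h_{\tau,i}<h_{\tau,i+1}$.

\begin{ass}\label{ass}
We are in one of the following two cases.
\begin{itemize}
\item[(R)] $D$ is empty and the generic slopes $\nu=(\nu_1,\dots,\nu_n)$ are integers.
\item[(I)] $H$ is \emph{generically $\mu$-ordinary}: it has a Hodge type, and at some point its slopes are $\nu=\sum_\tau h_\tau$.
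\end{itemize}
\end{ass}

Integrality in (R) can always be arranged by replacing $f$ by a multiple and repeating the $H_\tau$.

Put $\delta_i(x)=\sum_{j\leq i}(\nu_j(x)-\nu_j)$. Then $\delta_i(x)\geq0$ and $\delta_n(x)=0$, and the locus $U$ where all $\delta_i$ vanish is open and dense. In case (R) this is Grothendieck's specialisation theorem \cite[2.3.1]{Katz79}. In case (I) it follows from the integrality of \eqref{eq:wedge}, since $\delta_i(x)>0$ exactly when the composite of these maps is nilpotent modulo $p$ at $x$.

Call $i$ a \emph{break} if $\nu_i<\nu_{i+1}$. The breaks cut $\{1,\dots,n\}$ into blocks of sizes $n_1,\dots,n_r$, and we write $\nu^{(j)}$ for the slope on the $j$-th block. By convexity of Newton polygons,
\begin{equation}\label{eq:outside}
x\notin U\iff\delta_i(x)>0\text{ for some break }i .
\end{equation}

\begin{esempio}
The Dieudonn\'e crystal of a $p$-divisible group with $\cO$-action over $X$ has a Hodge type with entries $0$ and $1$, for every $p$. So case (I) covers the compact Shimura varieties of \cite{BR}, one $p$-adic place at a time. It also covers every $X$ that maps to one of them and meets the $\mu$-ordinary locus, such as a ramified cover or a subvariety. Taking for $D$ the cusps, it covers non-congruence covers of a modular curve at primes of good reduction.
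\end{esempio}

\subsection{The slope filtration}
For $p$-divisible groups, the integral part of the next result is due to Moonen \cite{Moonen}.

\begin{prop}\label{prop:slope}
Over $U$, each $H_\tau[1/p]$ has an increasing horizontal filtration, respected by the $\varphi_\tau$, whose piece $\gr_j$ has rank $n_j$ and pure slope $\nu^{(j)}$. In case (I) it comes from a filtration of $H_\tau$ by subbundles. For $i$ in the $j$-th block, $p^{-h_{\tau,i}}\varphi_\tau$ then induces an isomorphism $F^*\gr_jH_\tau\to\gr_jH_{\tau+1}$.
\end{prop}

\begin{proof}
Case (R) is Katz's theorem that an $F$-isocrystal with constant Newton polygon on a smooth variety has a unique slope filtration; see \cite[\S2]{Katz79} and \cite[Corollary~4.2]{Kedlaya}.

In case (I), fix a break $i$ and let $\Psi$ be the composite of the $f$ maps \eqref{eq:wedge} on $\bigwedge^iH_\tau$. One factor has rank one modulo $p$, and $\Psi$ is not nilpotent modulo $p$ at any point of $U$. So over $U$ the image of $\Psi$ modulo $p$ is a line subbundle $L_1$, and $\Psi(L_1)$ generates $L_1$.

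Let $L$ and $L'$ be line subbundles lifting $L_1$ that agree modulo $p^m$. Since $\Psi$ takes values in $L_1$ modulo $p$, the lines generated by $\Psi(L)$ and $\Psi(L')$ agree modulo $p^{m+1}$. Hence there is a unique $\Psi$-stable lift $L^i_\tau$, and it is the limit of the iterates of any lift. It is horizontal, because $dF$ is divisible by $p$, so that its second fundamental form is divisible by every power of $p$. In particular it does not depend on $F$. By uniqueness, \eqref{eq:wedge} maps $F^*L^i_\tau$ isomorphically onto $L^i_{\tau+1}$.

Near a point of $U$, a general basis $v_1,\dots,v_n$ of $H_\tau$ satisfies $\Psi(v_1\wedge\dots\wedge v_i)\not\equiv0\bmod p$ for all breaks $i$. The iterates of these vectors satisfy the Pl\"ucker and incidence relations, hence so do the limits. The $L^i_\tau$ are therefore the determinants of a horizontal flag of subbundles $N^i_\tau$, respected by the $\varphi_\tau$. On $\det N^i_\tau$ the map $\varphi_\tau$ is $p^{h_{\tau,1}+\dots+h_{\tau,i}}$ times an isomorphism. This also holds for $i=0$ and $i=n$.

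Let $\{i+1,\dots,i'\}$ be a block; $h_\tau$ is constant on it. Apply \eqref{eq:wedge} in degree $i+1$ to $\det N^i_\tau\wedge H_\tau$. This shows that $\varphi_\tau$ is divisible by $p^{h_{\tau,i+1}}$ on $H_\tau/N^i_\tau$. Its determinant on $N^{i'}_\tau/N^i_\tau$ is $p^{(i'-i)h_{\tau,i+1}}$ times a unit, which proves the last claim.
\end{proof}

\section{Modular forms and the Igusa tower}\label{sec2}

\subsection{Classical modular forms}
A \emph{weight} is a family $\kappa=(\kappa_\tau)_\tau$ with $\kappa_\tau=(\kappa_{\tau,1}\geq\dots\geq\kappa_{\tau,n})\in\Z^n$. It is \emph{regular} if for every break $i$ there is a $\tau$ with $\kappa_{\tau,i}>\kappa_{\tau,i+1}$.

Choose a $\Z_p$-form $V_\tau$ of the irreducible representation of $\GL_n$ of highest weight $\kappa_\tau$. Let $V_\tau(H_\tau)$ be the bundle associated with the frames of $H_\tau$, and set
\[
E_\kappa=\bigotimes_\tau V_\tau(H_\tau),\qquad s(\kappa)=\sum_\tau\langle\kappa_\tau,\nu\rangle .
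\]
Every weight $\lambda$ of $V_\tau$ is $\kappa_\tau$ minus a sum of positive roots. Therefore
\begin{equation}\label{eq:min}
\langle\lambda,h\rangle\geq\langle\kappa_\tau,h\rangle\quad\text{for every non-decreasing sequence }h .
\end{equation}

In case (I) the Hodge filtrations induce a filtration on $E_\kappa$. Let $\overline E_\kappa$ be its graded piece of lowest degree, which is a quotient bundle of $E_\kappa$, and put $\omega^\kappa=\overline E_\kappa^\vee$.

\begin{defi}
A \emph{cusp form of weight $\kappa$} is a global section of $\Omega^d\otimes\omega^\kappa$.
\end{defi}

On the modular curve $\kappa=(w-2,0)$ gives $\Omega^1\otimes\omega^{w-2}$, so we recover the cusp forms of weight $w$.

\subsection{The Igusa tower}
The operator $p^{-\nu^{(j)}}\varphi^f$ makes $\gr_jH_0$ a unit-root object over $U$. In case (I) its fixed vectors form a lisse $\cO$-sheaf $\mathbb L_j$ of rank $n_j$, with $\mathbb L_j\otimes_\cO\cO_U=\gr_jH_0$ \cite[4.1.1]{Katz73}. In case (R) the same holds after inverting $p$ \cite{Crew}, and we choose a lattice $\mathbb L_j$ stable under $\pi_1(U)$.

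\begin{defi}
The \emph{Igusa tower} $\Ig\to U$ is the pro-\'etale torsor of bases of $\mathbb L_1,\dots,\mathbb L_r$. Its group is $J=\prod_j\GL_{n_j}(\cO)$. For a continuous representation $V$ of $J$, we denote by $\V$ the associated sheaf on $U$.
\end{defi}

\subsection{Weights as representations of $J$}
Let $V_\tau^0\subset V_\tau$ be the sum of the weight spaces with $\langle\lambda,\nu\rangle=\langle\kappa_\tau,\nu\rangle$. By \eqref{eq:min} it is stable under the upper triangular parabolic of type $(n_1,\dots,n_r)$, which acts through its Levi quotient. We define
\[
V^0_\kappa=\cO\otimes_{\Z_p}\bigotimes_\tau V^0_\tau,
\]
where $g\in J$ acts on the factor $\tau$ through $\sigma^\tau(g)$.

\begin{lemma}\label{lemma:sub}
Over $U$ there is a horizontal inclusion $\V^0_\kappa\otimes_\cO\cO_U\subset E_\kappa[1/p]$ under which $p^{-s(\kappa)}\varphi^f$ fixes $\V^0_\kappa$. The slopes of $p^{-s(\kappa)}\varphi^f$ on the quotient isocrystal are at least $1$. In case (I) the image is a subbundle of $E_\kappa$.
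\end{lemma}

\begin{proof}
Proposition~\ref{prop:slope} reduces the frames of $H_\tau$ to the parabolic. So $E_\kappa$ is filtered according to the value of $\sum_\tau\langle\lambda_\tau,\nu\rangle$, and this value is the slope of the graded piece. The first step is $\bigotimes_\tau V^0_\tau(\gr H_\tau)$, of slope $s(\kappa)$.

Take a basis of $\gr_jH_0$ fixed by $p^{-\nu^{(j)}}\varphi^f$. Applying $\varphi_{\tau-1}\cdots\varphi_0$, divided in case (I) by the powers of $p$ in Proposition~\ref{prop:slope}, gives a fixed basis of $\gr_jH_\tau$. If the first basis changes by $g$, the second changes by $\sigma^\tau(g)$. This identifies the first step with $\V^0_\kappa\otimes\cO_U$, integrally in case (I).
\end{proof}

\section{The operator at $p$}\label{sec3}

\subsection{The normalised Frobenius}
We put $\Phi=p^{-s(\kappa)}\varphi^f$ on $E_\kappa[1/p]$.

\begin{lemma}\label{lemma:slopes}
The slopes of $\Phi$ are non-negative at every point. If $\kappa$ is regular, they are positive at every $x\notin U$.
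\end{lemma}

\begin{proof}
By \eqref{eq:min} and summation by parts, the smallest slope at $x$ is
\[
\sum_\tau\langle\kappa_\tau,\nu(x)-\nu\rangle=\sum_\tau\sum_{i<n}(\kappa_{\tau,i}-\kappa_{\tau,i+1})\,\delta_i(x).
\]
Now use \eqref{eq:outside}.
\end{proof}

\begin{lemma}\label{lemma:lattice}
There is a $\Phi$-stable crystal $E'$ with $E_\kappa\subset E'\subset p^{-b}E_\kappa$ for some $b$. In case (I) we can take $E'=E_\kappa$, and modulo $p$ the operator $\Phi$ kills the kernel of $E_\kappa\to\overline E_\kappa$.
\end{lemma}

\begin{proof}
In case (I), each $\varphi_\rho$ is locally an invertible matrix times $\operatorname{diag}(p^{h_{\rho,i}})$. The diagonal matrix acts on the weight space $\lambda$ of $V_\tau$ by $p^{\langle\lambda,h_\rho\rangle}$. By \eqref{eq:min}, the map $p^{-\langle\kappa_\tau,h_\rho\rangle}V_\tau(\varphi_\rho)$ is integral, and modulo $p$ it kills everything of Hodge degree above the minimum. The operator $\Phi$ is a tensor product of composites of these maps, so both claims follow.

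In case (R) we use Katz's slope estimate \cite[1.4.3]{Katz79}: if a semilinear endomorphism of $W^e$ has all slopes at least $a\in\Z_{\geq0}$, then its $N$-th power is divisible by $p^{(N-e+1)a}$. Choose $a\geq0$ with $p^a\Phi$ integral on $E_\kappa$, and put $b=(\operatorname{rk}E_\kappa-1)a$. By Lemma~\ref{lemma:slopes}, $p^b\Phi^N$ is integral at every Teichm\"uller point, for all $N$. As $X_1$ is reduced, it is integral. We take for $E'$ the sum over $N\geq0$ of the images of $\Phi^N\colon(F^{fN})^*E_\kappa\to p^{-b}E_\kappa$. This is a finite sum, since $X$ is noetherian.
\end{proof}

Let $Q$ be a finitely generated $W$-module with a $\sigma^f$-linear endomorphism $\Phi$. Then $Q=Q^\ord\oplus Q^{\mathrm{nil}}$, where $\Phi$ is bijective on the first summand and topologically nilpotent on the second. Since $k$ is algebraically closed,
\begin{equation}\label{eq:lang}
\Phi-1\text{ is surjective on }Q\quad\text{and}\quad Q^\ord=Q^{\Phi=1}\otimes_\cO W .
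\end{equation}

\begin{defi}
In case (I), $\Phi$ acts on $\overline E_\kappa/p$ by Lemma~\ref{lemma:lattice}. We define $\mathrm U_p$ on $\HH^i(X_1,\Omega^d\otimes\omega^\kappa)$ as the transpose, under Serre duality, of $\Phi$ on $\HH^{d-i}(X_1,\overline E_\kappa)$. The \emph{ordinary part} is the largest subspace on which $\mathrm U_p$ is bijective.
\end{defi}

\subsection{Fixed vectors}
The following form of Artin--Schreier theory is well known.

\begin{lemma}\label{lemma:AS}
On an open subset with a lift $F$, let $\cE$ be a coherent sheaf killed by a power of $p$, with an $F^f$-linear endomorphism $\Phi$. Then $\Phi-1$ is surjective on the associated \'etale sheaf, so $\cE\mapsto\cE^{\Phi=1}$ is exact. If $I=(t_1,\dots,t_d)$ is the ideal of a lift of a closed point $x$, the stalk of $\cE^{\Phi=1}$ at $x$ injects into the fibre $\cE/I\cE$.
\end{lemma}

\begin{proof}
For surjectivity we may assume that $p\cE=0$, by d\'evissage. We may also assume that $\cE$ is free, since locally $\Phi$ lifts to a free cover. If $A$ is the matrix of $\Phi$, the map $v\mapsto Av^{(q)}-v$ is an \'etale endomorphism of a vector group. The fibres of this group are connected, so the map is surjective.

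For the last claim, note that $F(I)\subset I^p$. A fixed section lying in $I\cE$ therefore lies in every $I^N\cE$, and it vanishes at $x$ by Krull's theorem.
\end{proof}

Let $\cK_m$ be the \'etale sheaf of horizontal sections of $E'/p^m$ fixed by $\Phi$. It does not depend on the local lifts $F$.

\begin{prop}\label{prop:unit}
We have $\HH^i(X_1,\cK_m)=\HH^i_\dR(X,E'/p^m)^{\Phi=1}$. Locally, $\cK_m=(E'/p^m)^{\Phi=1}$.
\end{prop}

\begin{proof}
By functoriality of crystalline cohomology, $\Phi$ is an endomorphism of the de Rham complex $R$ of $E'/p^m$ in the derived category of \'etale sheaves. Locally it is the map of complexes defined by $F$. This map is divisible by $p$ in positive degrees, so $\Phi-1$ is bijective there. In particular fixed sections in degree $0$ are horizontal. In degree $0$, $\Phi-1$ is surjective by Lemma~\ref{lemma:AS}. We get a distinguished triangle
\[
\cK_m\longrightarrow R\xrightarrow{\ \Phi-1\ }R .
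\]
The cohomology groups of $R$ have finite length over $W$, and we conclude by \eqref{eq:lang}.
\end{proof}

The next proposition is where regularity enters. Write $j\colon U\to X_1$ for the inclusion.

\begin{prop}\label{prop:key}
Let $\kappa$ be regular. There are compatible maps
\[
j_!(\V^0_\kappa/p^m)\longrightarrow\cK_m
\]
whose kernels and cokernels are killed by a power of $p$ independent of $m$. In case (I) they are isomorphisms.
\end{prop}

\begin{proof}
Lemma~\ref{lemma:sub} gives an injection $\V^0_\kappa\otimes\cO_U\to E'|_U$, after scaling by a power of $p$ in case (R). This defines the maps. Let $Q$ be its cokernel. Then $\Phi$ is topologically nilpotent on $Q/Q_{\mathrm{tors}}$, since the slopes there are at least $1$. Moreover $Q_{\mathrm{tors}}$ is killed by some $p^a$, with $a=0$ in case (I). By Lemma~\ref{lemma:AS}, the sequence
\[
0\to Q[p^m]^{\Phi=1}\to\V^0_\kappa/p^m\to\cK_m\to(Q/p^m)^{\Phi=1}\to0
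\]
is exact locally on $U$, and its outer terms are killed by $p^a$.

It remains to show that $p^b$ kills the stalk of $\cK_m$ at a closed point $x\notin U$. Here $b$ is as in Lemma~\ref{lemma:lattice}, so $b=0$ in case (I). Choose coordinates centred at $x$. By Lemma~\ref{lemma:AS} it suffices to consider a fixed vector $v\in E'/(p^m,I)E'$. Then $p^bv$ is the image of some $u\in E_\kappa/IE_\kappa$. By Lemma~\ref{lemma:slopes}, the operators $\Phi^N$ tend to $0$ on this fibre after inverting $p$. Take $N$ so large that $\Phi^N\tilde u\in p^mE_\kappa+p^{-b}IE_\kappa$ for a lift $\tilde u$ of $u$. Then $p^b\Phi^N\tilde u\in(p^m,I)E'$, so $p^{2b}v=p^b\Phi^N(p^bv)=0$. Thus the stalk is killed by $p^{2b}$, which suffices, as we may replace $b$ by $2b$.
\end{proof}

\section{Hida theory}\label{sec4}

We now put all the weights together.

\begin{prop}\label{prop:C}
There is a complex $C$ of finitely generated projective right $\Lambda$-modules, in degrees $0,\dots,d$, such that $C\otimes_\Lambda V\cong\RG_c(U,\V)$ for every finite $\Lambda$-module $V$. For simple $V$ the differentials of $C\otimes_\Lambda V$ vanish.
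\end{prop}

\begin{proof}
Let $J_m\subset J$ be the principal congruence subgroup of level $p^m$, and put $\Lambda_m=(\cO/p^m)[J/J_m]$. Let $C_m$ be the compactly supported cohomology complex of the sheaf attached to the regular representation $\Lambda_m$. Its cohomology is finite, and the projection formula gives $C_m\otimes^{\mathrm L}_{\Lambda_m}V=\RG_c(U,\V)$ for every finite $\Lambda_m$-module $V$.

The $p$-cohomological dimension of $X_1$ is at most $d$ \cite[Expos\'e~X]{SGA4}. Hence $C_m$ is perfect, of Tor-amplitude in $[0,d]$. Represent it by a minimal complex of projective modules. Minimal complexes are unique up to isomorphism, so we may arrange that $C_{m+1}\otimes_{\Lambda_{m+1}}\Lambda_m=C_m$. Then $C=\varprojlim C_m$ has the required properties.
\end{proof}

\begin{defi}
The \emph{complex of Hida families} is $M=\operatorname{Hom}_\Lambda(C,\Lambda)[-d]$. Thus
\begin{equation}\label{eq:dual}
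M_\kappa=(V^0_\kappa)^\vee\otimes_\Lambda M=\operatorname{Hom}_\cO(C\otimes_\Lambda V^0_\kappa,\cO)[-d].
\end{equation}
\end{defi}

\begin{teo}
The complex $M$ has properties (1), (2) and (3) of the introduction. Suppose moreover that we are in case (I), that $U$ is affine, that $\kappa$ is regular and that $\HH^1(X_1,\Omega^d\otimes\omega^\kappa)=0$. Then there is a surjection
\[
\HH^0(X,\Omega^d\otimes\omega^\kappa)\longrightarrow M_\kappa\otimes_\cO W
\]
which reduces modulo $p$ to the ordinary projector.
\end{teo}

\begin{proof}
By Propositions~\ref{prop:unit}, \ref{prop:key} and \ref{prop:C} and by \eqref{eq:lang}, there are compatible maps
\begin{equation}\label{eq:control}
\HH^i(C\otimes_\Lambda V^0_\kappa/p^m)\otimes_\cO W\longrightarrow\HH^i_\dR(X,E'/p^m)^\ord .
\end{equation}
Their kernels and cokernels are killed by a power of $p$ independent of $m$, and they vanish in case (I).

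(1) The operator $\Phi$ acts on the finitely generated $W$-module $\HH^i_\dR(X,E')$, so its slopes are non-negative. All modules in \eqref{eq:control} have finite length, so we may pass to the limit. After inverting $p$, we find that the part of slope $0$ for $\Phi$ is $\HH^i(C\otimes_\Lambda V^0_\kappa)\otimes_\cO W[1/p]$. The duality now follows from \eqref{eq:dual}. If each term of $C$ has at most $c$ generators, each term of $M_\kappa$ has rank at most $c\cdot\operatorname{rk}V^0_\kappa$.

(2) The first isomorphism is the dual of \eqref{eq:control}. For the second, Lemmas~\ref{lemma:lattice} and \ref{lemma:AS} show that $E_\kappa/p\to\overline E_\kappa/p$ is an isomorphism on fixed vectors. So there is an exact sequence
\[
0\to j_!(\V^0_\kappa/p)\to\overline E_\kappa/p\xrightarrow{\ \Phi-1\ }\overline E_\kappa/p\to0 .
\]
By \eqref{eq:lang} it identifies $\HH^i_c(U,\V^0_\kappa/p)\otimes_{\F_q}k$ with $\HH^i(X_1,\overline E_\kappa)^\ord$. Serre duality gives the claim.

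(3) By Proposition~\ref{prop:affine} below, $C^i\otimes_\Lambda\theta=0$ for all simple $\theta$ and all $i<d$. Hence $C^i=0$ for $i<d$, by Nakayama's lemma. Put $r_\theta=\dim_{\F_q}C^d\otimes_\Lambda\theta$. The rank formula holds because $C^d\otimes_\Lambda-$ is exact.

For the last assertion, the maps $\cK_m\to\overline E_\kappa/p^m$ induce in the limit a map
\[
(C^d\otimes_\Lambda V^0_\kappa)\otimes_\cO W\longrightarrow\HH^d(X,\overline E_\kappa).
\]
Its $W$-dual is the required map. By the proof of (2), its reduction is the restriction to $X_1$ followed by the ordinary projector. The restriction is surjective by the vanishing of $\HH^1$, and Nakayama's lemma concludes.
\end{proof}

\begin{rmk}
In case (I), let $\kappa$ and $\kappa'$ be regular with $V^0_\kappa/p^m\cong V^0_{\kappa'}/p^m$. By (2), the ordinary parts of de Rham cohomology modulo $p^m$ in these two weights are isomorphic in every degree.

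Regularity cannot be dropped from the theorem. For $\kappa=0$ one has $\cK_m=\cO/p^m$ on all of $X_1$. On a curve, $\HH^1_c(U,\cO)$ then differs from $\HH^1(X_1,\cO)$ as soon as $U$ omits two points.
\end{rmk}

\appendix
\section{Vanishing on an affine stratum}

The following statement is standard. We include a proof for completeness.

\begin{prop}\label{prop:affine}
If $U$ is affine and $\V$ is a lisse $\F_q$-sheaf on $U$, then $\HH^i_c(U,\V)=0$ for $i<d$.
\end{prop}

\begin{proof}
Let $\cE\subset j_*(\V\otimes\cO_U)$ be a coherent extension of $\V\otimes\cO_U$ to $X_1$. Let $\Phi$ be the $q$-th power map on the second factor, and let $I$ be the ideal of $X_1\setminus U$. There is an $a$ with $I^a\Phi(\cE)\subset\cE$. For large $b$ we then have
\[
\Phi(I^b\cE)\subset I^{qb-a}\cE\subset I^{b+1}\cE .
\]
So the fixed vectors of $I^b\cE$ form the sheaf $j_!\V$. By Lemma~\ref{lemma:AS} and \eqref{eq:lang}, $\HH^i_c(U,\V)\otimes k=\HH^i(X_1,I^b\cE)^\ord$.

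The operator $\Phi^N$ on $\HH^i(X_1,I^b\cE)$ factors through the natural map from $\HH^i(X_1,I^{b+N}\cE)$. The Serre dual of that map is
\[
\operatorname{Ext}^{d-i}(I^b\cE,\Omega^d)\longrightarrow\operatorname{Ext}^{d-i}(I^{b+N}\cE,\Omega^d).
\]
By Deligne's formula \cite[Appendix]{RD}, the colimit of the targets is $\HH^{d-i}(U,\cE^\vee\otimes\Omega^d)$, which is zero for $i<d$. The source is finite-dimensional, so the map vanishes for large $N$. Hence $\Phi$ is nilpotent on $\HH^i(X_1,I^b\cE)$.
\end{proof}

\end{document}
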